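\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\H{{\cal H}}
\def\K{{\cal K}}
\def\M{{\cal M}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}_2}
\def\f{\varphi}
\def\tr{\triangleright}
\def\tl{\triangleleft}
\def\ot{\bar\otimes}

\begin{document}

\title{On left- and right-amenability of corepresentations of algebraic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that left-amenability and right-amenability of unitary corepresentations are different properties, which answers a question of B\'edos, Conti and Tuset. The counterexample is an irreducible corepresentation of a co-amenable algebraic quantum group with involutive antipode. We also show that, for such an antipode, the asymmetry can only come from means vanishing on the associated C$^*$-algebra. For quantum groups of discrete type it never occurs: left-invariant means, right-invariant means and hypertraces are the same states.

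\bigskip
\noindent\emph{Subj. Class.}: Quantum groups, corepresentations, amenability, hypertraces, bicrossed products.
\end{abstract}

\section{Introduction}

A unitary representation $u$ of a locally compact group is amenable in the sense of M.~Bekka if some state on $B(\H_u)$ is invariant under conjugation by $u$. By one of the main theorems of \cite{Bek}, this happens exactly when $u\otimes\bar u$ weakly contains the trivial representation. A unitary corepresentation $U$ of a quantum group can be conjugated with in two ways, $x\mapsto U^*(I\otimes x)U$ and $x\mapsto U(I\otimes x)U^*$. This led E.~B\'edos, R.~Conti and L.~Tuset \cite{BCT} to distinguish \emph{left-amenability} from \emph{right-amenability}, and to ask whether the two are equivalent. They also introduced a third notion, \emph{hypertraciality}, and two Hilbert-Schmidt corepresentations $U_{HS}$ and $U_{HS'}$, and left open how these are related. Later work has carried the left and right versions side by side (see \cite{BT, NV, Ch, BCV}, in chronological order). To our knowledge the question has remained unanswered.

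In this paper, we answer it in the negative (Theorem \ref{main}). We construct a co-amenable algebraic quantum group with $S^2=\iota$ and tracial Haar functional, and an irreducible corepresentation $U$ which is right-amenable but not left-amenable. Here $U_{HS}$ weakly contains the trivial corepresentation, whereas $U_{HS'}$ is amenable on neither side. A second example is amenable on both sides, but has no mean which is invariant on both sides (Theorem \ref{nocommon}).

We then determine where the asymmetry can occur. If $S^2=\iota$, every one-sided invariant mean is a hypertrace, and it yields a two-sided one unless it vanishes on the C$^*$-algebra of $U$ (Theorem \ref{kac}). For quantum groups of discrete type the three notions coincide, with no assumption on the antipode (Theorem \ref{disc}). These results concern individual corepresentations. They do not address the duality between amenability and co-amenability of the quantum group itself, and we have no positive result for non-discrete quantum groups with $S^2\neq\iota$.

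Our examples are bicrossed products, a construction going back to G.~I.~Kac \cite{Kac} (see also \cite{BS,VV}). Their amenability as quantum groups was studied in \cite{DQV}. Amenability of correspondences between von Neumann algebras is also a one-sided notion \cite{AD}. The closest antecedents of Theorem \ref{disc} concern states on the C$^*$-algebra of a compact quantum group. Those invariant under the adjoint action satisfy a KMS condition \cite{KKSV} and are in fact tracial \cite{AS}, and tracial states factor through the Kac quotient \cite{So}. Our proof adapts these ideas to means on $B(\H_U)$.

Section 2 contains preliminaries. In Section 3 we describe bicrossed products of discrete groups and their corepresentations, and in Section 4 we decide which of these corepresentations are amenable. The examples are given in Section 5. Section 6 treats involutive antipodes, and Section 7 quantum groups of discrete type.

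\vspace{2ex}
\noindent The symbol $\iota$ stands for an identity map and $I$ for a unit. We write $\odot$, $\otimes$ and $\ot$ for algebraic, spatial and von Neumann tensor products, and we use leg-numbering. The bounded, compact and Hilbert-Schmidt operators on $\K$ are denoted by $B(\K)$, $B_0(\K)$ and $HS(\K)$. References to \cite{BCT} follow the numbering of its version of November 2001.

\section{Preliminaries}

Let $(\A,\Delta)$ be an algebraic quantum group \cite{VD}, with antipode $S$, co-unit $\varepsilon$ and left Haar functional $\f$. Let $(\A_r,\Delta_r)$ be its analytic extension \cite{KuVD}, acting on the GNS space $\H$ of $\f$, and set $\M=\A_r''$. We denote the anti-unitary antipode by $R$; it extends $S$ when $S^2=\iota$. The dual $\hat\A=\{\f(a\,\cdot)\mid a\in\A\}$ is regarded as a dense subspace of $\M_*$. One calls $(\A,\Delta)$ \emph{co-amenable} if $\varepsilon$ is bounded for the norm of $\A_r$ \cite{BMT}.

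By a \emph{corepresentation} we mean a unitary $U\in M(\A_r\otimes B_0(\H_U))$ such that $(\Delta_r\otimes\iota)U=U_{13}U_{23}$. We set
$$\pi_U(\omega)=(\omega\ot\iota)U,\qquad \omega\in\hat\A .$$
The correspondence $U\mapsto\pi_U$ is a bijection onto the non-degenerate $*$-representations of $\hat\A$ (cf.\ \cite[Section 3.2]{BCT}). The norm closure of $\pi_U(\hat\A)$ is denoted by $\B_U$.

\begin{definition}[\cite{BCT}]
Let $U$ be a corepresentation. For $\omega\in\M_*$ and $x\in B(\H_U)$, set
$$\alpha_\omega(x)=(\omega\ot\iota)(U^*(I\otimes x)U),\qquad \beta_\omega(x)=(\omega\ot\iota)(U(I\otimes x)U^*).$$
A state $m$ on $B(\H_U)$ is
\begin{itemize}
\item a left-invariant mean if $m\alpha_\omega=\omega(I)m$ for all $\omega\in\M_*$;
\item a right-invariant mean if $m\beta_\omega=\omega(I)m$ for all $\omega\in\M_*$;
\item a hypertrace if $m(bx)=m(xb)$ for all $b\in\B_U$ and $x\in B(\H_U)$.
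\end{itemize}
When such a state exists, $U$ is called left-amenable, right-amenable or hypertracial, respectively. Further, $U$ has the weak containment property (WCP) if there are unit vectors $\xi_i\in\H_U$ with $\|U(\eta\otimes\xi_i)-\eta\otimes\xi_i\|\to0$ for all $\eta\in\H$.
\end{definition}

We keep the conventions of \cite{BCT}. The tensor product is $U\times V=V_{13}U_{12}$, and the conjugate is $\overline U=(R\otimes j)U$, where $j$ is a transposition. The Hilbert-Schmidt corepresentations act on $HS(\H_U)$, and satisfy
$$U_{HS}=(\iota\ot l)U\,(R\ot r)U\simeq\overline U\times U,\qquad U_{HS'}\simeq U\times\overline U,$$
where $l(x)\xi=x\xi$ and $r(x)\xi=\xi x$. We need the following facts from \cite[Section 6, Theorem 7.9 and the proof of Proposition 7.10]{BCT}.
\begin{itemize}
\item[(F1)] $U$ is left-amenable if, and only if, $\overline U$ is right-amenable.
\item[(F2)] A corepresentation with the WCP is left- and right-amenable.
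\item[(F3)] If $U\times V$ is left-amenable, then so is $U$. If $U\times V$ is right-amenable, then so is $V$.
\end{itemize}
For (F3) one restricts the mean to the first, resp.\ second, tensor factor.

\section{Bicrossed products of discrete groups}

\subsection{The quantum group}

Let $\Gamma$ be a discrete group with subgroups $K$ and $L$ such that $\Gamma=KL$ and $K\cap L=\{e\}$. For $s\in L$ and $k\in K$, write
$$sk=(s\tr k)(s\tl k),\qquad s\tr k\in K,\quad s\tl k\in L .$$
Then $\tr$ is a left action of $L$ on the set $K$, and $\tl$ is a right action of $K$ on the set $L$. Both actions fix $e$. From $(s\tl k)k^{-1}=(s\tr k)^{-1}s$ we get
\begin{equation}\label{inv}
(s\tl k)\tr k^{-1}=(s\tr k)^{-1}.
\end{equation}
Since $s\mapsto s\tl k$ is a bijection of $L$, it follows that $O^{-1}$ is $L$-invariant whenever $O\subset K$ is. However, inversion need not intertwine the actions on $O$ and $O^{-1}$. Our examples exploit this.

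Let $\A$ be the algebraic crossed product of $C_c(L)$ by $K$. It has the basis $\{\delta_sv_k\}$, where the $\delta_s$ are the minimal projections of $C_c(L)$, and $v$ is a unitary representation of $K$ in $M(\A)$ such that $v_k^*\delta_sv_k=\delta_{s\tl k}$. Set
$$\Delta(\delta_sv_k)=\sum_{s_1s_2=s}\delta_{s_1}v_{s_2\tr k}\otimes\delta_{s_2}v_k .$$
It is well known (cf.\ \cite{Kac,BS,VV}), and easily checked on the basis, that $(\A,\Delta)$ is an algebraic quantum group. Its structure maps are given by
$$S(\delta_sv_k)=\delta_{(s\tl k)^{-1}}v_{(s\tr k)^{-1}},\qquad \varepsilon(\delta_sv_k)=\delta_{s,e},\qquad \f(\delta_sv_k)=\delta_{k,e}.$$
The functional $\f$ is tracial and invariant on both sides, and $S^2=\iota$. Moreover, $\A_r$ is the reduced crossed product of $c_0(L)$ by $K$.

The projection $\delta_e$ is central, $\delta_e\A_r\cong C^*_r(K)$, and $\varepsilon$ is the trivial character of $K$ on this summand. Hence $(\A,\Delta)$ is co-amenable whenever $K$ is amenable.

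\subsection{Corepresentations}

A \emph{covariant pair} $(\lambda,P)$ on a Hilbert space $\K$ consists of a unitary representation $\lambda$ of $L$ and of mutually orthogonal projections $(P_k)_{k\in K}$ with sum $I$, such that $\lambda_sP_k\lambda_s^*=P_{s\tr k}$. Given such a pair, we define
\begin{equation}\label{U}
U=\Big(\sum_s\delta_s\otimes\lambda_s\Big)\Big(\sum_kv_k\otimes P_k\Big)=\sum_{s,k}\delta_sv_k\otimes\lambda_sP_k .
\end{equation}
The two factors are unitaries in $M(\A_r\otimes B_0(\K))$. The product $\lambda_{s_1}P_{k_1}\lambda_{s_2}P_k$ equals $\lambda_{s_1s_2}P_k$ if $k_1=s_2\tr k$, and is zero otherwise. So $U$ is a corepresentation.

Let $\{\theta_{s,k}\}$ be the basis of $\hat\A$ dual to $\{\delta_sv_k\}$. Each $\theta_{s,e}$ is a normal state on $\M$, and $\pi_U(\theta_{s,k})=\lambda_sP_k$. The formula for $\Delta$ identifies $\hat\A$ with the algebraic crossed product of $C_c(K)$ by $L$. Therefore every corepresentation is of the form (\ref{U}).

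For a non-empty $L$-invariant set $O\subset K$, the permutation representation and the coordinate projections form a covariant pair on $\ell^2(O)$. In terms of matrix units, the corresponding corepresentation is
$$U_O=\sum_{s\in L,\ k\in O}\delta_sv_k\otimes e_{s\tr k,\,k}.$$
If $O$ is a single orbit, then $\B_{U_O}=B_0(\ell^2(O))$, so $U_O$ is irreducible.

\begin{lemma}\label{conj}
We have $\overline{U_O}\simeq U_{O^{-1}}$.
\end{lemma}

\begin{proof}
Set $s'=(s\tl k)^{-1}$ and $k'=(s\tr k)^{-1}$, so that $s'k'=(sk)^{-1}=k^{-1}s^{-1}$. The map $(s,k)\mapsto(s',k')$ is a bijection of $L\times O$ onto $L\times O^{-1}$, and $s'\tr k'=k^{-1}$. Hence
$$\overline{U_O}=\sum_{s,k}\delta_{s'}v_{k'}\otimes e_{k,\,s\tr k}=\sum_{s',k'}\delta_{s'}v_{k'}\otimes e_{(s'\tr k')^{-1},\,k'^{-1}} .$$
The unitary $\ell^2(O)\to\ell^2(O^{-1})$ induced by inversion carries this to $U_{O^{-1}}$.
\end{proof}

\section{Amenable corepresentations of bicrossed products}

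In this section, $U$ is given by (\ref{U}). The von Neumann algebra $\D=\{P_k\mid k\in K\}'$ is normalized by $\lambda$. The second factor in (\ref{U}) commutes with $I\otimes\D$, so we have
\begin{equation}\label{beta}
U(I\otimes x)U^*=\sum_s\delta_s\otimes\lambda_sx\lambda_s^*,\qquad x\in\D .
\end{equation}
The next result is Bekka's theorem for this class of quantum groups.

\begin{theorem}\label{crit}
The following conditions are equivalent:
\begin{itemize}
\item[(1)] $U$ is right-amenable;
\item[(2)] there exists a state on $\D$ which is invariant under ${\rm Ad}\,\lambda_s$ for all $s\in L$;
\item[(3)] $U_{HS}$ has the WCP.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): By (\ref{beta}), $\beta_{\theta_{s,e}}$ agrees with ${\rm Ad}\,\lambda_s$ on $\D$. So we may restrict a right-invariant mean to $\D$.

\vspace{1ex}
(2) $\Rightarrow$ (3): The normal states of $\D=\prod_kB(P_k\K)$ are given by the positive elements of $\D$ of trace one. Day's convexity argument yields a net $(\rho_i)$ of such elements with $\|\lambda_s\rho_i\lambda_s^*-\rho_i\|_1\to0$ for every $s$. By the Powers-St\o rmer inequality, the unit vectors $\xi_i=\rho_i^{1/2}\in HS(\K)\cap\D$ satisfy $\|\lambda_s\xi_i\lambda_s^*-\xi_i\|_2\to0$.

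We have $S(\delta_sv_k)=(\delta_{s^{-1}}v_{s\tr k})^*$ and $\lambda_sP_k=P_{s\tr k}\lambda_{s^{-1}}^*$. After a change of indices this gives
$$(R\ot r)U=\sum_{s,k}v_k^*\delta_s\otimes r(P_k\lambda_s^*).$$
Thus, for $\eta\in\H$ and $\xi\in HS(\K)\cap\D$,
$$U_{HS}(\eta\otimes\xi)=\sum_{t,h,s,k}\delta_tv_hv_k^*\delta_s\eta\otimes\lambda_tP_h\xi P_k\lambda_s^*=\sum_s\delta_s\eta\otimes\lambda_s\xi\lambda_s^* .$$
Here the terms with $h\neq k$ vanish because $\xi\in\D$, and then those with $t\neq s$ vanish too. Consequently,
$$\|U_{HS}(\eta\otimes\xi_i)-\eta\otimes\xi_i\|^2=\sum_s\|\delta_s\eta\|^2\,\|\lambda_s\xi_i\lambda_s^*-\xi_i\|_2^2 .$$
This tends to $0$, since $\sum_s\|\delta_s\eta\|^2<\infty$ and the other factors are at most $4$.

\vspace{1ex}
(3) $\Rightarrow$ (1): As $U_{HS}\simeq\overline U\times U$, this follows from (F2) and (F3).
\end{proof}

Combining this theorem with (F1) and Lemma \ref{conj}, we obtain:

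\begin{corollary}\label{orbit}
The corepresentation $U_O$ is right-amenable if, and only if, $O$ carries an $L$-invariant mean. It is left-amenable if, and only if, $O^{-1}$ carries one.
\end{corollary}

We will also need to keep track of individual means. For $f\in\ell^\infty(K)$, set $P(f)=\sum_kf(k)P_k$, $\ \check f(k)=f(k^{-1})$ and $f_s(k)=f(s\tr k)$.

\begin{proposition}\label{means}
If $m$ is a right-invariant mean for $U$, then $f\mapsto m(P(f))$ is an $L$-invariant mean on $K$. If $m$ is a left-invariant mean for $U$, then so is $f\mapsto m(P(\check f))$.
\end{proposition}

\begin{proof}
We have $\lambda_s^*P(f)\lambda_s=P(f_s)$, so the first assertion follows from (\ref{beta}). For the second, we use (\ref{U}), then (\ref{inv}), and substitute $t=s\tl k$:
$$U^*(I\otimes P(\check f))U=\sum_{s,k}\check f(s\tr k)\,\delta_{s\tl k}\otimes P_k=\sum_{t,k}f(t\tr k^{-1})\,\delta_t\otimes P_k .$$
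Hence $\alpha_{\theta_{t,e}}(P(\check f))=P((f_t)^\vee)$ for all $t\in L$. Applying $m$ gives the result.
\end{proof}

\begin{lemma}\label{hyper}
If infinitely many $P_k$ are non-zero, then $U$ is hypertracial.
\end{lemma}

\begin{proof}
Pick a state $m$ on $B(\K)$ with $m(P_k)=0$ for all $k$. Let $b=\lambda_sP_k=P_{s\tr k}\lambda_s$. By the Cauchy-Schwarz inequality, $m(xb)=0=m(bx)$ for all $x$. These elements $b$ span a dense subspace of $\B_U$.
\end{proof}

\section{Left-amenability vs.\ right-amenability vs.\ WCP}

Let $K=\Q$, acting on itself by translations. Suppose $\Gamma$ is a group of permutations of $\Q$ containing $K$, and let $L$ be the stabilizer of $0$. Then $\Gamma=KL$ and $K\cap L$ is trivial. Evaluating at $0$ shows that $s\tr k=s(k)$. Inversion in $K$ interchanges the half-lines
$$O_+=\{k\in\Q\mid k>0\},\qquad O_-=\{k\in\Q\mid k<0\}.$$
We will choose $\Gamma$ so that it acts like an abelian group near $+\infty$, and paradoxically on $O_-$.

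Fix a total order on the free group $\F$ which is invariant under left multiplication; it is classical that one exists. With the lexicographic order, $\F\times\Q$ is a countable dense order without endpoints. By Cantor's theorem it is order isomorphic to $O_-$. Left multiplication in the first coordinate therefore gives a free action of $\F$ on $O_-$ by increasing bijections. We extend it to $\Q$ by the identity on $\{k\geq0\}$. Further, for $a,b\in O_+$, we define an increasing bijection of $\Q$ by
$$\gamma_{a,b}(k)=\begin{cases}k,&k\leq0,\\ bk/a,&0\leq k\leq a,\\ k+b-a,&k\geq a.\end{cases}$$
Let $\Gamma$ be the group generated by $K$, $\F$ and the $\gamma_{a,b}$. Let $\Gamma'$ be the group generated by $\Gamma$ and all transpositions of $\Q$. Both groups are countable. We denote their stabilizers of $0$ by $L$ and $L'$.

\begin{lemma}\label{dyn}
\begin{itemize}
\item[(1)] The sets $O_+$ and $O_-$ are $L$-invariant, and $L$ is transitive on $O_+$. The group $L'$ is transitive on $\Q\setminus\{0\}$.
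\item[(2)] There is an $L'$-invariant mean on $\Q$ which gives mass $1$ to $O_+$.
\item[(3)] Every $L$-invariant mean on $\Q$ gives mass $0$ to $O_-$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The elements of $L$ are increasing and fix $0$, and $\gamma_{a,b}(a)=b$. The group $L'$ contains all transpositions of $\Q\setminus\{0\}$.

(2) Each generator of $\Gamma'$ agrees with a translation on some half-line $\{k\geq c\}$. This property is preserved by products and inverses. Let $(F_n)$ be a F\o lner sequence for the discrete group $\Q$. After translating, we may assume that $\min F_n\geq n$. Any given $s\in L'$ acts on $F_n$ as a fixed translation for all large $n$, so $|sF_n\,\triangle\,F_n|/|F_n|\to0$. Now take a weak$^*$ limit point of the uniform probability measures on the $F_n$.

(3) Otherwise, restricting and normalizing would give an $\F$-invariant mean on $O_-$. This is impossible, as $\F$ is non-amenable and acts freely on $O_-$.
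\end{proof}

\begin{theorem}\label{main}
There exists a co-amenable algebraic quantum group of countable dimension, with $S^2=\iota$ and tracial Haar functional, which has an irreducible corepresentation $U$ with the following properties:
\begin{itemize}
\item[(1)] $U$ is right-amenable but not left-amenable;
\item[(2)] $U_{HS}$ has the WCP;
\item[(3)] $U_{HS'}$ is neither left- nor right-amenable, and does not have the WCP;
\item[(4)] $U$ and $U_{HS'}$ are hypertracial.
\end{itemize}
\end{theorem}

\begin{proof}
Take the bicrossed product associated with $\Gamma=KL$. It is co-amenable because $K$ is abelian. Let $U=U_{O_+}$, which is irreducible by Lemma \ref{dyn} (1).

By Lemma \ref{dyn} (2) and (3), $O_+$ carries an $L$-invariant mean and $O_-=O_+^{-1}$ does not. So (1) follows from Corollary \ref{orbit}, and (2) from Theorem \ref{crit}.

Recall that $U_{HS'}\simeq U\times\overline U$. If it were left-amenable, so would be $U$, by (F3). If it were right-amenable, so would be $\overline U$, by (F3), and then $U$ would be left-amenable by (F1). Both contradict (1). Together with (F2), this proves (3).

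For (4) we apply Lemma \ref{hyper}, whose hypothesis is clear for $U$. By Lemma \ref{conj}, $U_{HS'}\simeq U_{O_+}\times U_{O_-}$. Multiplying this product by the central projection $\delta_e\otimes I$, we see that the projection attached to $k\in\Q$ is the one onto $\ell^2(\{(a,b)\in O_+\times O_-\mid a+b=k\})$. It is non-zero for every $k$.
\end{proof}

\noindent Theorem \ref{main} separates several of the notions of \cite{BCT}.

\vspace{1ex}
\noindent (1) Neither one-sided amenability implies the other, as $U$ and $\overline U$ show. In particular, neither is preserved under conjugation.

\vspace{1ex}
\noindent (2) The two Hilbert-Schmidt corepresentations need not be weakly equivalent. In Bekka's theorem, the order of the factors $U$ and $\overline U$ matters.

\vspace{1ex}
\noindent (3) The WCP for $\overline U\times U$ does not make $U$ left-amenable, nor $\overline U$ right-amenable. So the sides in \cite[Proposition 7.10 (4), (5)]{BCT} cannot be exchanged.

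\vspace{1ex}
\noindent (4) A hypertracial corepresentation need not be amenable on either side.

\vspace{2ex}
Even amenability on both sides does not produce a two-sided mean.

\begin{theorem}\label{nocommon}
There exists a co-amenable algebraic quantum group with $S^2=\iota$ which has an irreducible corepresentation $V\simeq\overline V$ such that $V$ is left- and right-amenable, but no state is both a left- and a right-invariant mean for $V$.
\end{theorem}

\begin{proof}
Take the bicrossed product associated with $\Gamma'=KL'$, and let $V=U_O$ with $O=\Q\setminus\{0\}=O^{-1}$. By Lemmas \ref{conj} and \ref{dyn} and Corollary \ref{orbit}, $V$ is irreducible, self-conjugate, and amenable on both sides.

Suppose $m$ is invariant on both sides. As $L\subset L'$, Proposition \ref{means} and Lemma \ref{dyn} (3) apply. Right-invariance gives $m(P(1_{O_-}))=0$, and left-invariance gives $m(P(1_{O_+}))=0$. But these two projections add up to $I$.
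\end{proof}

\section{Amenability and hypertraces}

We now show that, when $S^2=\iota$, the means in any such example must vanish on $\B_U$.

\begin{theorem}\label{kac}
Let $(\A,\Delta)$ be an algebraic quantum group with $S^2=\iota$, and let $U$ be a corepresentation.
\begin{itemize}
\item[(1)] Every left- or right-invariant mean for $U$ is a hypertrace.
\item[(2)] If a hypertrace $m$ does not vanish on $\B_U$, then $m|_{\B_U}$ is a positive multiple of the restriction of a mean which is both left- and right-invariant.
\end{itemize}
\end{theorem}

\begin{proof}
The unitary $U^*$ is a corepresentation for the opposite co-product, with $\B_{U^*}=\B_U$. Its left-invariant means are the right-invariant means for $U$. It therefore suffices to treat left-invariance, provided the mean constructed in (2) depends only on $m$ and $\B_U$, as it will.

Write $\pi=\pi_U$ and $\B=\pi(\hat\A)$. Then $\B$ is a $*$-algebra spanned by its products. Let $\hat\Delta$ be the co-product of $\hat\A$, which is dual to the product of $\A$. The antipode of $\hat\A$ is $\hat S\omega=\omega\circ S$, and its co-unit is $\omega\mapsto\omega(I)$. Recall that $(\omega\ot\iota)(U^*)=\pi(\hat S\omega)$.

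For $\omega,\theta\in\hat\A$, write $(I\otimes\theta)\hat\Delta(\omega)=\sum_i\omega_i\otimes\theta_i$, a finite sum. By \cite{VD}, such elements span $\hat\A\odot\hat\A$, and
$$(\omega\otimes\theta)((a\otimes I)\Delta_{\rm op}(b))=\sum_i\omega_i(a)\theta_i(b),\qquad a,b\in\A .$$
This identity extends to $a,b\in\M$ by normality in each variable. Since $U_{23}U_{13}=(\Delta_{r,{\rm op}}\otimes\iota)U$, we get, for $x\in B(\H_U)$,
$$\alpha_\omega(x\pi(\theta))=(\omega\ot\theta\ot\iota)(U_{13}^*(I\otimes I\otimes x)U_{23}U_{13})=\sum_i\pi(\hat S\omega_i)\,x\,\pi(\theta_i).$$
On the other hand, $\hat S=\hat S^{-1}$ implies that $\sum_i\theta_i\,\hat S\omega_i=\omega(I)\theta$. So
$$\omega(I)\,x\pi(\theta)=\sum_ix\,\pi(\theta_i)\,\pi(\hat S\omega_i).$$
Let $n$ be a positive functional on $B(\H_U)$. The last two formulas show that the condition
\begin{equation}\label{ideal}
n(\alpha_\omega(xb))=\omega(I)\,n(xb),\qquad\omega\in\hat\A,\ b\in\B,\ x\in B(\H_U),
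\end{equation}
holds if, and only if, $n(axb)=n(xba)$ for all $a,b\in\B$ and all $x$. Taking adjoints in the latter identity gives $n(axb)=n(bax)$, whence $n(xba)=n(bax)$. Thus (\ref{ideal}) is equivalent to
\begin{equation}\label{central}
n(bx)=n(xb),\qquad b\in\B_U,\ x\in B(\H_U).
\end{equation}
This proves (1).

For (2), let $(e_\nu)$ be an increasing approximate unit of $\B_U$. If $x\geq0$ and $0\leq c\in\B_U$, then $m(xc)=m(c^{1/2}xc^{1/2})\geq0$. So $m(xe_\nu)$ increases with $\nu$ for $x\geq0$, and $n(x)=\lim_\nu m(xe_\nu)$ defines a positive functional. For $b\in\B_U$ we have $n(xb)=m(xb)$ and $n(bx)=\lim_\nu m(e_\nu bx)=m(bx)$. Hence $n$ agrees with $m$ on $\B_U$ and satisfies (\ref{central}), and
$$n(I)=\lim_\nu n(e_\nu)>0 .$$
Therefore (\ref{ideal}) holds. By density, it holds for all $\omega\in\M_*$ and $b\in\B_U$.

Let $\omega$ be a normal state, and set $n'=n\alpha_\omega$. This is a positive functional with $n'(I)=n(I)$ and $n'(xe_\nu)=n(xe_\nu)$. In particular, $n'(I-e_\nu)\to0$. The Cauchy-Schwarz inequality then gives $n'(x)=\lim_\nu n'(xe_\nu)=n(x)$ for all $x$. So $n/n(I)$ is a left-invariant mean.
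\end{proof}

\begin{corollary}
Assume that $S^2=\iota$. If $U$ has no two-sided invariant mean, then all its left- or right-invariant means vanish on $\B_U$. If $I\in\B_U$, then left-amenability, right-amenability and hypertraciality of $U$ are equivalent.
\end{corollary}

\section{Amenability and discrete quantum groups}

For quantum groups of discrete type, the assumption on the antipode can be dropped. The argument concerns one unitary matrix at a time.

\begin{lemma}\label{matrix}
Let $u=(u_{ij})\in M_d(B(\K))$ be unitary. Let $f_1,\dots,f_d>0$ be such that the matrix with entries $(f_i/f_j)^{1/2}u_{ij}^*$ is unitary. For a state $m$ on $B(\K)$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\sum_km(u_{ki}^*xu_{kj})=\delta_{ij}m(x)$ for all $i,j,x$;
\item[(b)] $m(u_{ij}x)=m(xu_{ij})$ for all $i,j,x$;
\item[(c)] $\sum_km(u_{ik}xu_{jk}^*)=\delta_{ij}m(x)$ for all $i,j,x$.
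\end{itemize}
\end{lemma}

\begin{proof}
The second unitarity assumption says that
\begin{equation}\label{rel}
\sum_kf_k\,u_{ki}u_{kj}^*=\delta_{ij}f_i\,I,\qquad\sum_kf_k^{-1}u_{ik}^*u_{jk}=\delta_{ij}f_i^{-1}I .
\end{equation}
Set $p_{ki}=m(u_{ki}u_{ki}^*)$ and $q_{ki}=m(u_{ki}^*u_{ki})$. As $u$ is unitary, $\sum_ip_{ki}=1=\sum_kq_{ki}$. Note that (b) is equivalent to the same condition for the $u_{ij}^*$.

\vspace{1ex}
(a) $\Rightarrow$ (b): In (a), replace $x$ by $f_j^{-1}xu_{hj}^*$ and sum over $j$. By (\ref{rel}), we obtain
\begin{equation}\label{kms}
m(u_{hi}^*x)=t_{hi}\,m(xu_{hi}^*),\qquad\text{where } t_{hi}=f_h/f_i .
\end{equation}
In particular, $q_{hi}=t_{hi}p_{hi}$. The second relation in (\ref{rel}) also gives $\sum_it_{hi}q_{hi}=1$. So the three sums $\sum p_{hi}$, $\sum t_{hi}p_{hi}$ and $\sum t_{hi}^2p_{hi}$, taken over all $h$ and $i$, are equal to $d$. Hence
$$\sum_{h,i}(t_{hi}-1)^2p_{hi}=0 .$$
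If $t_{hi}\neq1$, it follows that $p_{hi}=q_{hi}=0$, and so $m(u_{hi}^*x)=0=m(xu_{hi}^*)$ by the Cauchy-Schwarz inequality. If $t_{hi}=1$, these two numbers agree by (\ref{kms}).

\vspace{1ex}
(b) $\Rightarrow$ (a): Now $p=q$ is doubly stochastic, and $\sum_kf_kp_{ki}=f_i$ by (\ref{rel}). Therefore
$$\sum_{k,i}(f_k-f_i)^2p_{ki}=2\sum_if_i^2-2\sum_if_i\sum_kf_kp_{ki}=0 .$$
Thus $m(yu_{ki}^*)=0$ for all $y$ whenever $f_k\neq f_i$. Using (b) and (\ref{rel}), we conclude that
$$\sum_km(u_{ki}^*xu_{kj})=\sum_km(xu_{kj}u_{ki}^*)=f_i^{-1}\sum_kf_k\,m(xu_{kj}u_{ki}^*)=\delta_{ij}m(x).$$

(b) $\Leftrightarrow$ (c): The matrix $u^*$ satisfies the hypotheses with the constants $f_i^{-1}$. Condition (a) for $u^*$ is condition (c) for $u$, and (b) is the same for both.
\end{proof}

\begin{theorem}\label{disc}
Let $(\A,\Delta)$ be an algebraic quantum group of discrete type, and let $U$ be a corepresentation. For a state $m$ on $B(\H_U)$, the following conditions are equivalent:
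\begin{itemize}
\item[(1)] $m$ is a left-invariant mean for $U$;
\item[(2)] $m$ is a hypertrace;
\item[(3)] $m$ is a right-invariant mean for $U$.
\end{itemize}
In particular, left-amenability, right-amenability and hypertraciality coincide.
\end{theorem}

\begin{proof}
We have $\A=\bigoplus_\kappa M_{d_\kappa}(\mathbb C)$. Accordingly, $U$ is the direct sum of unitaries $\sum_{i,j}e^\kappa_{ij}\otimes u^\kappa_{ij}$, and the $u^\kappa_{ij}$ span $\pi_U(\hat\A)$. Each matrix $u^\kappa$ is the image under $\pi_U$ of a finite-dimensional unitary corepresentation of the compact dual. By \cite{Wo}, there is a positive invertible scalar matrix $F_\kappa$ such that $F_\kappa^{1/2}((u^\kappa_{ij})^*)_{i,j}F_\kappa^{-1/2}$ is unitary. We choose the matrix units so that $F_\kappa$ is diagonal. Then Lemma \ref{matrix} applies to every $u^\kappa$.

The functionals dual to the $e^\kappa_{ij}$ span a dense subspace of $\M_*$. Hence (1), (2) and (3) say, respectively, that (a), (b) and (c) hold for every $\kappa$.
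\end{proof}

\noindent\emph{Remark.} For discrete quantum groups, one-sided amenability is equivalent to the WCP for the corresponding Hilbert-Schmidt corepresentation. See \cite[Theorem 9.5]{BCT} when the dual has a tracial Haar state, and \cite{BCV} in general. So in the discrete case $U_{HS}$ has the WCP if, and only if, $U_{HS'}$ has it, in contrast with Theorem \ref{main}.

\end{document}
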